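\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Lt}{(-\Delta)^{\frac t2}}
\newcommand{\Dt}{\mathcal{D}^t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Global fractional Calder\'on--Zygmund type regularity via mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global Calder\'on--Zygmund type estimates of Abdellaoui, Fern\'andez, Leonori and Younes for the problem
$$
(-\Delta)^s u=f \quad\textup{in }\Omega,\qquad u=0\quad\textup{in }\RN\setminus\Omega,
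$$
and of their pointwise bounds for the fractional derivatives of the Green function. We write $\Lt$ as an integral, over the radius, of the difference between a function and its $s$-mean. For the Green function, this difference is bounded by the explicit Green function of the exterior of a ball. No regularity theory and no gradient estimate is used, and the argument covers all orders $s\le t<2s$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The purpose of this note is to give a simple proof of the global regularity theory developed in \cite{AFLY} for the fractional Poisson problem
\begin{equation}\tag{P}\label{P}
\left\{
\begin{aligned}
(-\Delta)^s u&=f, &&\textup{in }\Omega,\\
u&=0, &&\textup{in }\RN\setminus\Omega.
\end{aligned}
\right.
\end{equation}
Throughout, $s\in(0,1)$, $N\ge2$, $\Omega\subset\RN$ is a bounded domain of class $C^2$, and $f\in L^m(\Omega)$ with $1\le m\le\infty$. We put $\delta(x):=\dist(x,\partial\Omega)$ for $x\in\RN$. As in \cite{AFLY}, the solution to \eqref{P} is the potential
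$$
u(x):=\int_\Omega G_\Omega(x,y)f(y)\,dy,
$$
where $G_\Omega$ is the Green function of $(-\Delta)^s$ in $\Omega$. For $0<t<2$, and with the usual constant $a_{N,t/2}>0$, we set
\begin{equation}\label{def}
\Lt v(x):=\frac{a_{N,t/2}}{2}\int_{\RN}\frac{2v(x)-v(x+z)-v(x-z)}{|z|^{N+t}}\,dz
\end{equation}
wherever the integral converges absolutely. For $v\in L^1(\RN)$, the same symbol denotes the distribution $\phi\mapsto\int v\,\Lt\phi$.

The case $f\equiv1$ in the unit ball shows what one can hope for. There $u$ is a multiple of $(1-|x|^2)_+^s$. Its $\frac s2$--Laplacian is unbounded and, for $s<t<\min\{1,2s\}$, its $\frac t2$--Laplacian is in $L^p$ only if $\frac1p>t-s$ (see \cite[Proposition 1.1]{AFLY}). The main result says that this is the only restriction when $m\ge N/s$, and it gives a range of exponents for smaller $m$.

\begin{theorem}\label{thm-CZ}
Let $s\le t<2s$ and let $1\le p<\infty$ satisfy
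\begin{equation}\label{range}
\frac1p>t-s+\Big(\frac1m-\frac sN\Big)_+ .
\end{equation}
Then there exists $C=C(N,s,t,p,m,\Omega)>0$ such that the solution to \eqref{P} satisfies
$$
\|\Lt u\|_{L^p(\RN)}\le C\,\|f\|_{L^m(\Omega)}.
$$
\end{theorem}

\begin{remark} $ $
\begin{itemize}
\item[a)] This contains both main theorems of \cite{AFLY}, where $t<\min\{1,2s\}$ is assumed. If $m>\frac N{2s-t}$, then \eqref{range} reads $\frac1p>t-s$, as in \cite[Theorem 1.2]{AFLY}. If $m<\frac N{2s-t}$, the right hand side of \eqref{range} is the number $1/p^\star(m,s,t)$ of \cite[Theorem 1.4]{AFLY}.
\item[b)] Here $\Lt u$ is understood as a distribution. For $t<1$ we will see that it is also given a.e.\ by \eqref{def}.
\end{itemize}
\end{remark}

Theorem \ref{thm-CZ} follows from a pointwise bound, which holds on both sides of $\partial\Omega$. Define
$$
K_t(x,y):=\frac1{|x-y|^{N-(2s-t)}}\times
\begin{cases}
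1+\log^+\dfrac{|x-y|}{\delta(x)}, &\textup{if } t=s,\\[3mm]
1+\Big(\dfrac{|x-y|}{\delta(x)}\Big)^{t-s}, &\textup{if } t>s.
\end{cases}
$$

\begin{theorem}\label{thm-Green}
Let $s\le t<2s$. There exists $C=C(N,s,t,\Omega)>0$ such that
$$
\big|\Lt_x G_\Omega(x,y)\big|\le C K_t(x,y),\quad\textup{for all } y\in\Omega,\ x\in\RN\setminus(\partial\Omega\cup\{y\}).
$$
\end{theorem}

The results of \cite{AFLY} on the Riesz fractional gradient $\nabla^t$, on weighted norms and on Sobolev norms take only a few more lines. For $t<1$, both $|\nabla^tv|$ and $|\Lt v|$ are bounded by a constant times
$$
\Dt v(x):=\int_{\RN}\frac{|v(x)-v(z)|}{|x-z|^{N+t}}\,dz,
$$
so we state the estimates for this larger quantity.

\begin{theorem}\label{thm-grad}
If $s\le t<\min\{1,2s\}$, then Theorem \ref{thm-Green} holds with $\Dt$ in place of $\Lt$.
\end{theorem}

\begin{corollary}\label{cor}
Let $s\le t<\min\{1,2s\}$ and let $u$ be the solution to \eqref{P}.
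\begin{itemize}
\item[i)] If $1\le p<\infty$ satisfies \eqref{range}, then $\|\Dt u\|_{L^p(\RN)}\le C\|f\|_{L^m(\Omega)}$.
\item[ii)] If $1<p<\infty$ satisfies \eqref{range}, then $\|u\|_{L^{t,p}(\RN)}+\|u\|_{W^{t,p}(\RN)}\le C\|f\|_{L^m(\Omega)}$.
\item[iii)] Let $w_s:=(1+|\log\delta|)^{-1}$, and $w_t:=\delta^{t-s}$ for $t>s$. If $1\le q\le\infty$ and $\frac1q>\frac1m-\frac{2s-t}N$, then
$\|w_t\,\Dt u\|_{L^q(\Omega)}\le C\|f\|_{L^m(\Omega)}$.
\end{itemize}
The constants depend only on $N$, $\Omega$ and the exponents.
\end{corollary}

\begin{remark} $ $
\begin{itemize}
\item[a)] Theorems \ref{thm-Green} and \ref{thm-grad} imply \cite[Theorems 1.10 and 1.11]{AFLY}. Indeed, with $\lambda:=|x-y|/\delta(x)$, the factor multiplying $|x-y|^{2s-t-N}$ there is at least $|\log\lambda|+\lambda^{t-s}$, and this sum is at least $1/e$. For $t>s$ the logarithms in those theorems turn out to be unnecessary.
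\item[b)] Part iii) gives \cite[Theorem 1.5]{AFLY}, where $w_s$ is written as $|\log\delta|^{-1}$. The two weights are comparable if $\sup_\Omega\delta<1$. Otherwise the added $1$ is needed, as one sees from a function $u\in C_c^\infty(\Omega)$ with a positive maximum on $\{\delta=1\}$.
\end{itemize}
\end{remark}

Let us compare with earlier work. For \emph{local} estimates of this type, and for more general kernels, we refer to \cite{MSY}. The \emph{global} estimates of \cite{AFLY} start from the bounds on $G_\Omega$ in \cite{CS} and on $\nabla_xG_\Omega$ in \cite{BKN}. The authors multiply $G_\Omega$ by a power of $|x-y|$, apply an a.e.\ fundamental theorem of calculus to the product, and control the resulting terms by estimates for integrals with two poles and for integrals weighted by powers of $\delta$. The exterior of $\Omega$ and the different ranges of $m$ are treated separately.

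Endpoint estimates in $C^2$ domains were later obtained by Ma and Yang \cite{MY1}, and Lipschitz domains with $m>\frac N{2s-t}$ were treated by Fu et al.\ \cite{F}; for both we rely on the account in \cite{MY2}. That paper proves $W^{t,p}$ estimates in Lipschitz domains with the sharp gain of integrability, for $t<\min\{2s,s+\frac12\}$ and $p$ below a threshold depending on the domain. It uses the boundary Harnack principle, the square estimates of \cite{CFR} and a Whitney decomposition. In sufficiently smooth domains, pseudodifferential methods identify the exact solution space \cite{AG,Gr}. These works go beyond \cite{AFLY} in directions that we do not pursue. In particular, we do not claim that \eqref{range} is optimal for $m<N/s$.

We now describe our proof. Let $A_rv(x)$ be the $s$-mean of M.~Riesz, that is, the value at $x$ of the $s$-harmonic function in $B_r(x)$ with exterior datum $v$. The first observation is that
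\begin{equation}\label{identity}
\Lt v(x)=c\int_0^\infty\big(v(x)-A_rv(x)\big)\frac{dr}{r^{1+t}},\qquad 0<t<2s.
\end{equation}
Take $v=G_\Omega(\cdot,y)$. The integrand vanishes as long as the ball stays in $\Omega\setminus\{y\}$, which is why no gradient estimate is needed. The second observation is that, for every $r$, both $v(x)$ and $A_rv(x)$ lie between $0$ and $G_D(x,y)$ whenever $D\supset\Omega\cup\overline{B_r(x)}$. We take for $D$ the whole space or the exterior of a ball. Then $G_D$ is explicit, and it remains to integrate powers of $r$.

Identity \eqref{identity} is a formula of Marchaud type, and such formulas are classical for many averaging kernels (see \cite{Ru}). Comparison with the exterior of a ball is the device by which Chen and Song \cite{CS} estimate $G_\Omega$ itself. The passage from a kernel bound to $L^p$ bounds through Riesz potentials and H\"older's inequality follows \cite{AFLY}. Our contribution is the choice of the $s$-mean in \eqref{identity}, which lets the comparison principle estimate the fractional derivatives directly.

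Sect.~\ref{sec-tools} recalls the classical facts we need and proves \eqref{identity}. Theorems \ref{thm-Green} and \ref{thm-grad} are proved in Sect.~\ref{sec-Green}, and Theorem \ref{thm-CZ} and Corollary \ref{cor} in Sect.~\ref{sec-CZ}.

\subsection*{Notation} The letter $C$ denotes positive constants independent of $x$, $y$, $r$ and $f$. We use the regularity of $\Omega$ only through the following two properties, so the results also hold in bounded Lipschitz domains with a uniform exterior ball condition.
\begin{itemize}
\item[(H1)] There is $R>0$ such that every point of $\partial\Omega$ lies on the boundary of a ball of radius $R$ disjoint from $\Omega$.
\item[(H2)] $\delta^{-\mu}\in L^1_{\rm loc}(\RN)$ for all $0<\mu<1$.
\end{itemize}

\subsection*{Function spaces} We write $W^{t,p}(\RN)$ for the fractional Sobolev space and $L^{t,p}(\RN)$ for the Bessel potential space. They appear only in Corollary \ref{cor}, ii). For $1<p<\infty$, the latter consists of the functions for which $\|v\|_{L^p(\RN)}+\|\Lt v\|_{L^p(\RN)}$ is finite, and this is an equivalent norm \cite[Chapter V, \S3]{St}. Moreover, $L^{t+\varepsilon,p}(\RN)\subset W^{t,p}(\RN)$ continuously for $\varepsilon>0$ \cite[Theorem 7.63]{Ad}.

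\section{Useful tools and a preliminary identity}\label{sec-tools}

\subsection{Classical tools} The $s$-mean is $A_rv:=P_r*v$, where $P_r$ is the probability density
\begin{equation}\label{Pr}
P_r(z):=\gamma_{N,s}\,\frac{r^{2s}}{(|z|^2-r^2)^s\,|z|^N}\quad\textup{if }|z|>r,\qquad P_r(z):=0\quad\textup{if }|z|\le r.
\end{equation}
Let $\Phi(x)=\kappa_{N,s}|x|^{2s-N}$ be the fundamental solution of $(-\Delta)^s$. Let $D$ be $\Omega$, $\RN$ or the exterior of a closed ball, and let $y\in D$. We use the following facts on the Green function $G_D$, which go back to M.~Riesz. See \cite[Chapters I and IV]{La} or \cite{BB} for the first two.

\begin{itemize}
\item[(G1)] \emph{Definition and monotonicity.} One has $G_{\RN}(x,y)=\Phi(x-y)$ and, in general,
$$
G_D(x,y)=\Phi(x-y)-\int\Phi(x-z)\,\omega_y(dz),
$$
where the $s$-harmonic measure $\omega_y$ is a finite positive measure on $\RN\setminus D$. The function $G_D(\cdot,y)$ is nonnegative, vanishes outside $D$ and increases with $D$. By the formula, it is smooth in $D\setminus\{y\}$.
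\smallbreak
\item[(G2)] \emph{Mean value property.} If $\overline{B_r(x)}\subset D$, then $A_r[G_D(\cdot,y)](x)\le G_D(x,y)$, with equality if $r<|x-y|$.
\smallbreak
\item[(G3)] \emph{Exterior of a ball.} If $D=\{|z|>b\}$ and $x\in D\setminus\{y\}$, then
$$
G_D(x,y)=\frac{k_{N,s}}{|x-y|^{N-2s}}\int_0^{\zeta}\frac{\tau^{s-1}\,d\tau}{(1+\tau)^{N/2}}\le\frac{k_{N,s}}{s}\,\frac{\zeta^s}{|x-y|^{N-2s}},
\qquad \zeta:=\frac{(|x|^2-b^2)(|y|^2-b^2)}{b^2|x-y|^2}.
$$
This is the Kelvin transform of the formula for the ball in \cite{BGR}; see \cite[Part III]{Ky}.
\end{itemize}

For $0<\alpha<N$ let $J_\alpha(x):=\int_\Omega|x-y|^{\alpha-N}|f(y)|\,dy$. For every ball $B$,
\begin{equation}\label{Young}
\|J_\alpha\|_{L^q(B)}\le C\|f\|_{L^m(\Omega)},\quad\textup{if } 1\le q\le\infty\ \textup{ and }\ \frac1q>\frac1m-\frac\alpha N.
\end{equation}
For $q\ge m$ this is Young's convolution inequality, and for $q<m$ it follows from the case $q=m$.

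\subsection{The $\frac t2$--Laplacian in terms of $s$-means} We set
$$
S_tv(x):=\int_0^\infty|v(x)-A_rv(x)|\,\frac{dr}{r^{1+t}}.
$$

\begin{lemma}\label{lem-id}
Let $0<t<2s$. There exists $c=c(N,s,t)>0$ such that:
\begin{itemize}
\item[a)] If $v\in L^1(\RN)+L^\infty(\RN)$, then \eqref{identity} holds at every point where \eqref{def} converges absolutely.
\item[b)] If $v\in L^1(\RN)$ and $S_tv\in L^1_{\rm loc}(\RN)$, then \eqref{identity} holds in the sense of distributions.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $r=\tau|z|$ gives
$$
\int_0^\infty P_r(z)\frac{dr}{r^{1+t}}=\frac{\gamma_{N,s}}{|z|^{N+t}}\int_0^1\frac{\tau^{2s-t-1}}{(1-\tau^2)^s}\,d\tau,
$$
and the last integral is finite because $t<2s$ and $s<1$. Since $P_r$ is even and has mass one,
$$
v(x)-A_rv(x)=\frac12\int_{\RN}\big(2v(x)-v(x+z)-v(x-z)\big)P_r(z)\,dz.
$$
Now a) follows from Fubini's theorem. The same computation shows that $S_t\phi$ is bounded if $\phi\in C_c^\infty(\RN)$. So, for $v\in L^1(\RN)$, part a) applied to $\phi$ and the symmetry of $A_r$ give
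$$
\int_{\RN}v\,\Lt\phi\,dx=c\int_0^\infty\!\!\int_{\RN}v\,(\phi-A_r\phi)\,dx\,\frac{dr}{r^{1+t}}
=c\int_0^\infty\!\!\int_{\RN}\phi\,(v-A_rv)\,dx\,\frac{dr}{r^{1+t}}.
$$
If $S_tv$ is locally integrable we can exchange the last two integrals, which proves b).
\end{proof}

\section{The $\frac t2$--Laplacian and the $t$--gradient of the Green function}\label{sec-Green}

\noindent In this section we fix $y\in\Omega$ and $x\in\RN\setminus(\partial\Omega\cup\{y\})$, and we write
$$
g:=G_\Omega(\cdot,y),\qquad d:=|x-y|,\qquad\rho:=\min\{\delta(x),d\}.
$$
The following lemma is the core of the proof.

\begin{lemma}\label{lem-key}
There exists $C=C(N,s,\Omega)>0$ such that
$$
|g(x)-A_rg(x)|\le C\,d^{\,s-N}\times
\begin{cases}
\min\{r,d\}^s, &\textup{if } r\ge\rho,\\
(r/\rho)^{2s}\rho^s, &\textup{if } 0<r<\rho.
\end{cases}
$$
\end{lemma}

\begin{proof}
Suppose that $D\supset\Omega\cup\overline{B_r(x)}$. By (G1) we have $0\le g\le G_D(\cdot,y)$, and so $0\le A_rg(x)\le G_D(x,y)$ by (G2). Hence
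\begin{equation}\label{comparison}
|g(x)-A_rg(x)|\le G_D(x,y).
\end{equation}

\noindent\textbf{Case 1:} $r\ge\rho$ and $r\ge\min\{d,R/6\}$.

Since $d\le\rho+\diam\Omega$, we have $d\le Cr$. Thus \eqref{comparison} with $D=\RN$ gives the bound $Cd^{\,2s-N}\le Cd^{\,s-N}\min\{r,d\}^s$.

\medbreak
\noindent\textbf{Case 2:} $\rho\le r<\min\{d,R/6\}$.

Here $\delta(x)=\rho\le r$. Take the ball given by (H1) at a boundary point nearest to $x$, and put the origin at its centre. Then $R-r\le|x|\le R+r$. With $b:=R-3r\ge R/2$, the set $D:=\{|z|>b\}$ contains $\Omega\cup\overline{B_r(x)}$. Moreover,
$$
|x|-b\le4r,\qquad |y|-b\le4r+d\le5d,\qquad |x|,|y|\le2R+\diam\Omega.
$$
Therefore $\zeta\le Cr/d$ in (G3), and \eqref{comparison} gives the bound $Cd^{\,s-N}r^s$.

\medbreak
\noindent\textbf{Case 3:} $r<\rho$.

If $x\in\Omega$, then $g(x)=A_rg(x)$ by (G2). If $x\notin\overline\Omega$, then $g$ vanishes in $B_\rho(x)$. By \eqref{Pr}, $P_r(z)\le(r/\rho)^{2s}P_\rho(z)$ for $|z|>\rho$. Hence
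$$
|g(x)-A_rg(x)|=A_rg(x)\le(r/\rho)^{2s}A_\rho g(x)=(r/\rho)^{2s}\,|g(x)-A_\rho g(x)|,
$$
and we apply the bound already proved for the radius $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Green}]
Integrating Lemma \ref{lem-key} over $(0,\rho)$, $(\rho,d)$ and $(d,\infty)$, we get
\begin{equation}\label{Sg}
S_tg(x)\le C\,d^{\,s-N}\Big(\rho^{s-t}+\int_\rho^d r^{s-t-1}\,dr+d^{\,s-t}\Big)\le CK_t(x,y).
\end{equation}
Indeed, the bracket equals $2+\log^+(d/\delta(x))$ if $t=s$, and is at most $C\rho^{s-t}\le C(d^{\,s-t}+\delta(x)^{s-t})$ if $t>s$. By (G1), $g$ is integrable and is smooth near $x$. So Lemma \ref{lem-id}, a) gives $|\Lt g(x)|\le c\,S_tg(x)$.
\end{proof}

The next proof is not needed for Theorem \ref{thm-CZ}. It rests on the positivity of the $s$-harmonic measure.

\begin{proof}[Proof of Theorem \ref{thm-grad}]
If $x\notin\overline\Omega$, then $g(x)=0\le g$, so $\Dt g(x)$ is a constant multiple of $|\Lt g(x)|$ and we are done. Let $x\in\Omega$. Since $t<1$, $\Dt\Phi$ is finite away from the origin. By homogeneity and rotation invariance,
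$$
\Dt\Phi(z)=c_1|z|^{2s-t-N}\quad\textup{and}\quad\Lt\Phi(z)=c_2|z|^{2s-t-N},\quad\textup{for } z\ne0.
$$
Here $c_2>0$ by \eqref{identity}, because $A_r\Phi(z)\le\Phi(z)$ and $A_r\Phi(z)\to0$ as $r\to\infty$. Set $M:=\int|x-z|^{2s-t-N}\omega_y(dz)$, which is finite since $\delta(x)>0$. By (G1), the triangle inequality and Fubini's theorem,
$$
\Dt g(x)\le c_1\big(d^{\,2s-t-N}+M\big)\quad\textup{and}\quad\Lt g(x)=c_2\big(d^{\,2s-t-N}-M\big).
$$
The equality and Theorem \ref{thm-Green} give $M\le CK_t(x,y)$. The inequality then gives $\Dt g(x)\le CK_t(x,y)$.
\end{proof}

\section{The fractional Poisson problem: global regularity}\label{sec-CZ}

\begin{proof}[Proof of Theorem \ref{thm-CZ}]
We have $|u|\le CJ_{2s}$ in $\Omega$ and $u=0$ outside, so $\|u\|_{L^1(\RN)}\le C\|f\|_{L^m(\Omega)}$. By Fubini's theorem and \eqref{Sg},
$$
S_tu(x)\le CF(x)\quad\textup{for a.e. }x\in\RN,\qquad\textup{where } F(x):=\int_\Omega K_t(x,y)|f(y)|\,dy.
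$$
By \eqref{range}, we can choose $\sigma>t-s$ and $q\in(p,\infty)$ such that
$$
\frac1q>\frac1m-\frac sN\qquad\textup{and}\qquad\frac1\ell:=\frac1p-\frac1q>\sigma.
$$
Let $B$ be any ball. Since $|x-y|$ and $\delta(x)$ are bounded on $B\times\Omega$, we have $F\le C(J_{2s-t}+\delta^{-\sigma}J_s)$ in $B$, both for $t=s$ and for $t>s$. Note also that \eqref{range} implies $\frac1p>\frac1m-\frac{2s-t}N$. Hence H\"older's inequality, \eqref{Young} and (H2) give
\begin{equation}\label{near}
\|F\|_{L^p(B)}\le C\|J_{2s-t}\|_{L^p(B)}+C\|\delta^{-\sigma}\|_{L^\ell(B)}\|J_s\|_{L^q(B)}\le C\|f\|_{L^m(\Omega)},
\end{equation}
with $C$ depending on $B$. In particular $S_tu\in L^1_{\rm loc}(\RN)$. By Lemma \ref{lem-id}, b), the distribution $\Lt u$ is the function given by \eqref{identity}, and $|\Lt u|\le CF$ a.e.

Finally, fix $L$ with $\Omega\subset B_L(0)$. For $|x|\ge2L$, Lemma \ref{lem-id}, a) allows us to use \eqref{def}, and so
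\begin{equation}\label{far}
|\Lt u(x)|\le C\int_\Omega\frac{|u(z)|}{|x-z|^{N+t}}\,dz\le\frac{C\|f\|_{L^m(\Omega)}}{|x|^{N+t}}.
\end{equation}
The theorem follows from \eqref{far} and from \eqref{near} with $B=B_{2L}(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm-grad} and Tonelli's theorem, $\Dt u\le CF$ a.e., with $F$ as above.

i) For $|x|\ge2L$, $\Dt u(x)$ is the integral in \eqref{far}. So the claim follows from \eqref{near} and \eqref{far}. In particular, \eqref{def} converges absolutely a.e.\ for $v=u$, and by Lemma \ref{lem-id} it agrees with the distribution $\Lt u$.

ii) By \eqref{Young}, $\|u\|_{L^p(\RN)}\le C\|J_{2s}\|_{L^p(\Omega)}\le C\|f\|_{L^m(\Omega)}$. Together with Theorem \ref{thm-CZ}, this bounds $u$ in $L^{t,p}(\RN)$. Since \eqref{range} is strict, the same holds in $L^{t+\varepsilon,p}(\RN)\subset W^{t,p}(\RN)$ for small $\varepsilon>0$.

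iii) For $x,y\in\Omega$ we have $w_t(x)K_t(x,y)\le C|x-y|^{2s-t-N}$. Thus $w_t\,\Dt u\le CJ_{2s-t}$ a.e.\ in $\Omega$, and \eqref{Young} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFLY} B. Abdellaoui, A. J. Fern\'andez, T. Leonori and A. Younes, \emph{Global fractional Calder\'on--Zygmund type regularity}, arXiv:2107.06535.

\bibitem{AG} H. Abels and G. Grubb, \emph{Fractional-order operators on nonsmooth domains}, J. Lond. Math. Soc. (2) 107 (2023), 1297--1350.

\bibitem{Ad} R. A. Adams, \emph{Sobolev Spaces}, Academic Press, 1975.

\bibitem{BGR} R. M. Blumenthal, R. K. Getoor and D. B. Ray, \emph{On the distribution of first hits for the symmetric stable processes}, Trans. Amer. Math. Soc. 99 (1961), 540--554.

\bibitem{BB} K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song and Z. Vondra\v{c}ek, \emph{Potential Analysis of Stable Processes and its Extensions}, Lecture Notes in Math. 1980, Springer, 2009.

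\bibitem{BKN} K. Bogdan, T. Kulczycki and A. Nowak, \emph{Gradient estimates for harmonic and $q$-harmonic functions of symmetric stable processes}, Illinois J. Math. 46 (2002), 541--556.

\bibitem{CS} Z.-Q. Chen and R. Song, \emph{Estimates on Green functions and Poisson kernels for symmetric stable processes}, Math. Ann. 312 (1998), 465--501.

\bibitem{CFR} R. Colombo, X. Fern\'andez-Real and X. Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability}, arXiv:2607.14909.

\bibitem{F} Fu et al., \emph{On global fractional Calder\'on--Zygmund regularity for the fractional Dirichlet problem on Lipschitz domains}, as cited in \cite{MY2}.

\bibitem{Gr} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015), 478--528.

\bibitem{Ky} A. E. Kyprianou, \emph{Stable processes, self-similarity and the unit ball}, arXiv:1707.04343.

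\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{MY1} W. Ma and S. Yang, \emph{Global endpoint regularity estimates for the fractional Dirichlet problem}, as cited in \cite{MY2}.

\bibitem{MY2} W. Ma and S. Yang, \emph{Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains}, arXiv:2610.05753.

\bibitem{MSY} T. Mengesha, A. Schikorra and S. Yeepo, \emph{Calderon--Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math. 383 (2021), 107692.

\bibitem{Ru} B. Rubin, \emph{Fractional Integrals and Potentials}, Longman, 1996.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
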